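\documentclass[10pt]{elsarticle}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\sloppy

\begin{frontmatter}
\title{Existence and enumeration of special spreads and their divisible design graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each odd prime power $q$, De Bruyn, Goryainov, Haemers and Shalaginov constructed one special spread of $\PG(3,q)$, obtained a divisible design graph from it, and asked for the number of special spreads. We show that $\PG(2e-1,q)$ has a special spread exactly when $q$ is odd and $e$ is even, and that the number of non-equivalent ones is then $\exp(r^{1+o(1)})$, where $r=q^{e/2}$. The upper bound holds for all spreads. Every special spread gives a divisible design graph with classes of size $n=(q^e-1)/(q-1)$. We construct $n^{(1/2-o(1))n^2}$ non-isomorphic graphs with the same parameters, far more than spreads can give. We also decide for which $e$ and $q$ these parameters are realised, except when $e$ is odd and $q\equiv7\pmod 8$.
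\end{abstract}

\begin{keyword}
divisible design graph; symplectic graph; special spread; Andr\'e spread; entropy
\MSC[2020] 05B25 \sep 05E30 \sep 51A50 \sep 51E23
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Consider a $k$-regular graph whose $v$ vertices are divided into $m$ classes of size $n$. It is a \emph{divisible design graph} with parameters $(v,k,\lambda_1,\lambda_2,m,n)$ if the number of common neighbours of two distinct vertices is $\lambda_1$ when they share a class and $\lambda_2$ when they do not. The notion is due to Haemers, Kharaghani and Meulenberg \cite{HKM}. Some recent constructions can be found in \cite{BDG,DGMX,K22}.

De Bruyn, Goryainov, Haemers and Shalaginov \cite{DGHS} obtained divisible design graphs from the symplectic graph $Sp(4,q)$ by means of \emph{special spreads} of $\PG(3,q)$. They constructed one special spread for each odd $q$, found by computer that there are $1$, $2$ and $14$ for $q=3,5,7$, and asked for the number in general \cite[Problem 1]{DGHS}. We know of no later work on this question. In this paper we determine the exponent in the growth of this number, in every dimension, and we study the existence and the number of divisible design graphs with the corresponding parameters.

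Throughout, $q$ is a prime power, $e\ge2$, and $\perp$ is a symplectic polarity of $\PG(2e-1,q)$. A \emph{spread} is a partition of the points into $(e-1)$-dimensional subspaces. We call a spread $S$ \emph{special} if $U^\perp\in S$ and $U^\perp\neq U$ for all $U\in S$. For $e=2$ this is the definition of \cite{DGHS}. Two special spreads are \emph{equivalent} if they lie in the same orbit of the automorphism group of $Sp(2e,q)$. Put
\[
n=\frac{q^e-1}{q-1},\qquad m=q^e+1,\qquad v=mn .
\]
We are concerned with the parameters
\begin{equation}\label{par}
\left(v,\ q^{2e-1}+n,\ q^{2e-1}-q^{2e-2}+n,\ q^{2e-1}-q^{2e-2}+2q^{e-1},\ m,\ n\right).
\end{equation}
For $e=2$, the first theorem is \cite[Theorems 1 and 5]{DGHS}.

\begin{theorem}\label{thm:ddg}
Let $S$ be a special spread of $\PG(2e-1,q)$. Delete from $Sp(2e,q)$ the edges between $U$ and $U^\perp$ for all $U\in S$, and let $\Gamma_S$ be the complement of the resulting graph. Then $\Gamma_S$ is a divisible design graph with parameters \eqref{par}. Two such graphs are isomorphic if and only if their spreads are equivalent.
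\end{theorem}

Let $N(e,q)$ be the number of equivalence classes of special spreads. The existence theorem \cite[Theorem 3]{DGHS} says that $N(2,q)\ge1$ for odd $q$. Our main result is the following.

\begin{theorem}\label{thm:main}
The space $\PG(2e-1,q)$ has a special spread if and only if $q$ is odd and $e$ is even. In that case, with $r=q^{e/2}$,
\[
2^{(r-3)/2}\,q^{-4e^2}\ \le\ N(e,q)\ \le\ \exp\!\left(e^4\,r\ln^2q\right),
\]
so that $N(e,q)=\exp(r^{1+o(1)})$ as $r\to\infty$. If $e=2$ and $q=p^h$ with $p$ an odd prime, then
\[
\frac{2^{(q-5)/2}}{h}\ \le\ N(2,q)\ \le\ \exp\!\left(q\ln^2q+2q\right).
\]
\end{theorem}

The lower bounds come from spreads of Andr\'e \cite{A}, chosen to fit the polarity. The first upper bound does not use the polarity.

\begin{theorem}\label{thm:upper}
The number of spreads of $\PG(2e-1,q)$ is at most $\exp(e^4q^{\lfloor e/2\rfloor}\ln^2q)$.
\end{theorem}

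Every translation plane of order $p^e$ comes from a spread of $\PG(2e-1,p)$ \cite{A}. Hence there are at most $\exp(O(\sqrt t\,\ln^4t))$ translation planes of order $t$. The closest earlier work we know is that of Mattheus and Van de Voorde \cite{MV}, who count partial spreads by the container method. That method also rests on the fact that a small part of a spread excludes most other subspaces. Our proof uses entropy, in the manner of Radhakrishnan \cite{R} and of Linial and Luria \cite{LL}.

The next theorem shows that special spreads account for a vanishing fraction of the graphs with parameters \eqref{par}, already for $e=2$.

\begin{theorem}\label{thm:many}
Let $q$ be odd and $e$ even. As $q^e\to\infty$, there are at least $n^{(1/2-o(1))n^2}$ pairwise non-isomorphic divisible design graphs with parameters \eqref{par}.
\end{theorem}

The proof uses Kabanov's version \cite{K23} of the construction of strongly regular graphs due to Wallis \cite{W}, Fon-Der-Flaass \cite{F} and Muzychuk \cite{M}. Latin squares were used in a related way by de Caen and Fon-Der-Flaass \cite{CF} to obtain covers of complete graphs. What we add is a choice of the ingredients for which the strongly regular graph can be partitioned into complete bipartite graphs.

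In the other direction we prove the following, with no assumption on how the graph arises.

\begin{theorem}\label{thm:non}
If a divisible design graph with parameters \eqref{par} exists, then $q$ is odd. If moreover $e$ is odd, then $q\equiv7\pmod 8$ and no vertex is adjacent to all vertices of a class.
\end{theorem}

Thus, leaving aside the case where $e$ is odd and $q\equiv7\pmod8$, the parameters \eqref{par} are realised if and only if $q$ is odd and $e$ is even. This criterion has no exception for graphs in which two classes are completely joined, as they are in our constructions.

Finally, Theorem \ref{thm:upper} gives asymptotic answers to \cite[Problems 2 and 5]{DGHS}. These concern graphs $\Gamma(V_1,V_2)$, obtained by splitting the vertices of $Sp(2e,q)$ into halves $V_1,V_2$ and complementing the subgraph induced on each half. Call $\{V_1,V_2\}$ \emph{special} if, for some special spread $S$, each half contains one member of every pair $\{U,U^\perp\}\subseteq S$. Call it \emph{symplectic} if each half is the union of $m/2$ members of one spread of totally isotropic subspaces.

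\begin{theorem}\label{thm:two}
Let $q$ be odd. Put $\eta=-q^{e-1}$ if $\{V_1,V_2\}$ is special and $\eta=q^{e-1}$ if it is symplectic. Then $\Gamma(V_1,V_2)$ is a divisible design graph with parameters
\[
\left(v,\ \tfrac v2-\eta,\ \tfrac v2-\eta-q^{2e-2},\ q^{2e-2}-\eta,\ 2,\ \tfrac v2\right).
\]
The number of non-isomorphic graphs so obtained is $2^{q^e/2+O(\Delta)}$ in the special case (for even $e$) and $2^{q^e+O(\Delta)}$ in the symplectic case. Here $\Delta=e^4q^{\lfloor e/2\rfloor}\ln^2q$ and the implied constants are absolute.
\end{theorem}

The parameters in the symplectic case, and in the special case for $e=2$, are those of \cite[Theorems 7 and 2]{DGHS}.

Section \ref{sec:prelim} collects notation and known facts. Section \ref{sec:ddg} contains the proofs of Theorems \ref{thm:ddg} and \ref{thm:non}. Theorems \ref{thm:upper}, \ref{thm:main}, \ref{thm:many} and \ref{thm:two} are proved in Sections \ref{sec:upper}, \ref{sec:main}, \ref{sec:many} and \ref{sec:two}, respectively. Section \ref{sec:disc} states what remains open.

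\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $I$, $J$ and $\one$ for the identity matrix, the all-one matrix and the all-one vector, and $\chi_X$ for the characteristic vector of a set $X$. The letter $e$ never denotes the base of the natural logarithm. Put
\[
\theta=q^{e-1},\qquad a=\frac{q^{e-1}-1}{q-1},\qquad \kappa=\frac{q^{2e-1}-1}{q-1},\qquad \mu=\frac{q^{2e-2}-1}{q-1}.
\]
We shall often use the identities
\begin{gather*}
n=\theta+a,\qquad \kappa=n\theta+a=n+aq^e=\theta^2+\mu,\\
\mu=a(\theta+1),\qquad a(q^e-1)=n(\theta-1).
\end{gather*}

Let $K=\sum_X\chi_X\chi_X^\top$, where $X$ runs through a partition of the vertices into $m$ classes of size $n$. A graph with adjacency matrix $B$ is a divisible design graph with these classes when $B^2=kI+\lambda_1(K-I)+\lambda_2(J-K)$. For the parameters \eqref{par}, substitution shows that this holds if and only if $M=J-B$ satisfies
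\begin{equation}\label{eq:M}
M\one=aq^e\one,\qquad M^2=\theta^2I+a(\theta-1)J-(\theta-a)K .
\end{equation}
Here $\lambda_1-\lambda_2=a-\theta\neq0$, so the graph determines its classes.

\subsection{Notions from projective geometry}\label{sec:geom}

The vertices of $Sp(2e,q)$ are the $v$ points of $\PG(2e-1,q)$, and distinct points $x,y$ are adjacent when $y\in x^\perp$. The closed neighbourhoods are thus the hyperplanes. It follows that the automorphisms of $Sp(2e,q)$ are the collineations commuting with $\perp$. In particular there are at most $|P\Gamma L(2e,q)|\le q^{4e^2}$ of them.

A spread has $m$ members, each with $n$ points. Spreads of totally isotropic subspaces exist for all $e$ and $q$ \cite{D}.

A spread of $\PG(3,q)$ is \emph{regular} if it is projectively equivalent to the set of one-dimensional $\F_{q^2}$-subspaces of $\F_{q^2}^2$. The stabiliser of the latter spread is induced by $\Gamma L(2,q^2)$. Under the Klein correspondence, regular spreads are the elliptic quadrics cut out of the Klein quadric by solids. Therefore two distinct regular spreads share at most $q+1$ lines. See \cite{A,H} for these facts.

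\subsection{Matrices of symplectic type}

A $v\times v$ matrix $A$ is of \emph{symplectic type} if it is a symmetric $(0,1)$-matrix with all diagonal entries $1$ and
\[
A^2=\theta^2I+\mu J .
\]
Its row sums are then $\kappa$. The condition says that $A-I$ is the adjacency matrix of a strongly regular graph with the parameters of $Sp(2e,q)$.

\begin{lemma}\label{lem:tight}
Let $A$ be of symplectic type. Let $X$ and $X'$ be sets of $n$ indices, possibly equal, with $A_{xy}=1$ for all $x\in X$ and $y\in X'$. Then $A\chi_X=a\one+\theta\chi_{X'}$.
\end{lemma}

\begin{proof}
The vector $u=A\chi_X-a\one$ satisfies
\[
u^\top u=\theta^2n+\mu n^2-2a\kappa n+a^2mn=\theta^2n+an\bigl(a(q^e-1)-n(\theta-1)\bigr)=\theta^2n .
\]
Its $n$ entries on $X'$ equal $n-a=\theta$, so its other entries vanish.
\end{proof}

A \emph{pairing} of $A$ is a partition of the indices into $m$ classes of size $n$, together with a fixed-point-free involution $X\mapsto X'$ on the classes, such that $A_{xy}=1$ for all $x\in X$ and $y\in X'$.

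\subsection{Entropy and permanents}

Entropy is denoted by $\mathrm H$ and taken with natural logarithms. Besides the chain rule, we use the following fact \cite{CT}: if $X$ always lies in a finite set $C$ determined by $Y$, then $\mathrm H(X\mid Y)\le\mathbb E\ln|C|$.

By the theorem of Egorychev and Falikman \cite[Chapter 12]{LW}, a doubly stochastic matrix of order $n$ has permanent at least $n!/n^n\ge\exp(-n)$. Hence a $(0,1)$-matrix of order $n$ with all row and column sums $t$ has permanent at least $t^n\exp(-n)$.

\section{Proofs of Theorems \ref{thm:ddg} and \ref{thm:non}}\label{sec:ddg}

\begin{proposition}\label{prop:pair}
Let $A$ be a matrix of symplectic type with a pairing, and put $P=\sum_X\chi_X\chi_{X'}^\top$, summed over all classes. Then $J-A+P$ is the adjacency matrix of a divisible design graph with parameters \eqref{par}. The graph determines $A$ and the pairing.
\end{proposition}

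\begin{proof}
The matrix $M=A-P$ is a symmetric $(0,1)$-matrix with unit diagonal and row sums $\kappa-n=aq^e$. Lemma \ref{lem:tight} gives $AP=aJ+\theta K$, and transposing gives the same value for $PA$. Since $P^2=nK$,
\[
M^2=\theta^2I+(\mu-2a)J+(n-2\theta)K,
\]
which is \eqref{eq:M}.

The graph determines its classes. Since $(J-A+P)\chi_X=\theta\one+a\chi_{X'}$, the class $X'$ consists of the vertices adjacent to all $n=\theta+a$ vertices of $X$. So the graph determines $P$, and hence $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ddg}]
Let $A-I$ be the adjacency matrix of $Sp(2e,q)$. A special spread $S$ with the involution $U\mapsto U^\perp$ is a pairing of $A$, and $\Gamma_S$ is the graph of Proposition \ref{prop:pair}. By the last statement of that proposition, an isomorphism from $\Gamma_{S_1}$ to $\Gamma_{S_2}$ is an automorphism of $Sp(2e,q)$ taking $S_1$ to $S_2$. Conversely, every such automorphism is an isomorphism from $\Gamma_{S_1}$ to $\Gamma_{S_2}$.
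\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Let $B$ be the adjacency matrix of the graph. Then $M=J-B$ has unit diagonal and satisfies \eqref{eq:M}. Since $K$ is a linear combination of $M^2$, $I$ and $J$, it commutes with $M$. Therefore the block of $M$ indexed by the $i$th and $j$th classes has a constant row sum $R_{ij}$. The $m\times m$ matrix $R$ is symmetric, and \eqref{eq:M} gives
\[
R\one=aq^e\one,\qquad R^2=a^2I+an(\theta-1)J .
\]
Put $Z=aJ-R$. Using $m=q^e+1$ and $a(q^e-1)=n(\theta-1)$, we get
\begin{equation}\label{eq:Z}
Z^2=a^2I .
\end{equation}

Suppose that $q$ is even. On the vectors that sum to zero on every class, $M$ has eigenvalues $\pm\theta$, which are even. Its remaining eigenvalues are those of $R$, namely $aq^e$ and a further $q^e$ eigenvalues, each equal to $\pm a$. So the trace of $M$ is even. But this trace is $v$, which is odd. Hence $q$ is odd.

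Now suppose that $e$ is odd as well. Then $n$ is odd, $q+1$ divides $a$, and $m\equiv q+1\pmod 8$. On the $i$th class, $M-I$ defines an $(R_{ii}-1)$-regular graph of odd order. So $R_{ii}$ is odd, and therefore $Z_{ii}$ is odd. By \eqref{eq:Z} every row of $Z$ has squared length $a^2$, so no off-diagonal entry of $Z$ equals $a$. Thus $R_{ij}\ne0$ for all $i,j$, and no vertex is adjacent to a whole class.

Over $\F_2$ we have $y^\top Zy=\one^\top y$ for all $y$, because $Z$ is symmetric with odd diagonal. So $\one$ is orthogonal to the kernel of $Z$ over $\F_2$, and hence lies in its image. Choose an integer vector $y$ for which all $m$ entries of $Zy$ are odd. Then
\[
a^2y^\top y=(Zy)^\top(Zy)\equiv m\equiv q+1\pmod 8 .
\]
The left side is $(q+1)^2z$ for some integer $z$. So $8$ divides $(q+1)\bigl(1-(q+1)z\bigr)$. The second factor is odd, and thus $q\equiv7\pmod8$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

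We first bound the number of partitions of a set when every unused block meets a large part of the partition.

\begin{lemma}\label{lem:entropy}
Let $\mathcal F$ be a family of non-empty subsets of a finite set $\Omega$, with each point in at most $D$ members. Let $\mathcal S$ be a non-empty set of partitions of $\Omega$ into members of $\mathcal F$, and let $0<\delta\le 1$. Suppose that, for all $S\in\mathcal S$ and $U\in\mathcal F\setminus S$, the members of $S$ meeting $U$ cover at least $\delta|\Omega|$ points. Then
\[
\ln|\mathcal S|\le\ln D+\frac{\ln^2D+4}{2\delta}.
\]
\end{lemma}

\begin{proof}
Choose $S\in\mathcal S$ and points $p_1,p_2,\ldots\in\Omega$ uniformly and independently. Let $U_i$ be the member of $S$ containing $p_i$. With probability tending to $1$ as $t\to\infty$, the points $p_1,\dots,p_t$ exhaust $\Omega$, and then $U_1,\dots,U_t$ determine $S$. Hence
\[
\ln|\mathcal S|=\lim_{t\to\infty}\mathrm H(U_1,\dots,U_t\mid p_1,\dots,p_t).
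\]
For $i\ge0$, let $C_i$ be the set of members of $\mathcal F$ that contain $p_{i+1}$ and are equal to or disjoint from each of $U_1,\dots,U_i$. This set is determined by $p_{i+1},U_1,\dots,U_i$, and it contains $U_{i+1}$. The chain rule gives
\[
\ln|\mathcal S|\le\sum_{i\ge0}\mathbb E\ln|C_i| .
\]

Fix $S$ and $p_{i+1}$. A member $U\neq U_{i+1}$ of $\mathcal F$ through $p_{i+1}$ does not belong to $S$. It therefore lies in $C_i$ only if it misses all of $U_1,\dots,U_i$, which has probability at most $(1-\delta)^i$. By concavity of the logarithm,
\[
\mathbb E\ln|C_i|\le\ln\bigl(1+(D-1)\exp(-\delta i)\bigr).
\]
For $i=0$ the right side is $\ln D$. The sum over $i\ge1$ is at most
\[
\int_0^\infty\ln\bigl(1+D\exp(-\delta x)\bigr)\,dx=\frac1\delta\int_{-\infty}^{\ln D}\ln(1+\exp w)\,dw\le\frac1\delta\Bigl(\frac{\ln^2D}2+2\Bigr),
\]
where we used $\ln(1+\exp w)\le\max(w,0)+\exp(-|w|)$.
\end{proof}

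The next lemma is a known bound for vector space partitions \cite{B}. We include its short proof.

\begin{lemma}\label{lem:meet}
Let $S$ be a spread of $\PG(2e-1,q)$, and let $U\notin S$ be an $(e-1)$-dimensional subspace. Then $U$ meets at least $q^{\lceil e/2\rceil}+1$ members of $S$.
\end{lemma}

\begin{proof}
The non-empty intersections partition $U$. Let $t<e$ be the largest of their vector space dimensions. If $t\le e/2$, their number is at least $(q^e-1)/(q^t-1)>q^{e-t}\ge q^{\lceil e/2\rceil}$. If $t>e/2$, all the others have dimension at most $e-t$, so their number is at least $1+(q^e-q^t)/(q^{e-t}-1)=1+q^t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Apply Lemma \ref{lem:entropy} to the family of all $(e-1)$-dimensional subspaces. The number of these through a point is
\[
\prod_{i=1}^{e-1}\frac{q^{e+i}-1}{q^i-1}\le q^{(e+1)(e-1)},
\]
so we may take $D=q^{e^2}$. Put $\rho=q^{\lfloor e/2\rfloor}\ge2$. Since $(q^{\lceil e/2\rceil}+1)/m\ge1/\rho$, Lemma \ref{lem:meet} allows $\delta=1/\rho$. With $x=\ln D=e^2\ln q>2.7$, the logarithm of the number of spreads is at most
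\[
x+\tfrac\rho2(x^2+4)\le\tfrac\rho2(x^2+x+4)\le\rho x^2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Necessity and the upper bounds}

The $q^e+1$ members of a special spread come in pairs, so $q$ is odd. Each member $U$ is disjoint from $U^\perp$. The alternating form is therefore non-degenerate on the underlying $e$-dimensional vector space, so $e$ is even.

The first upper bound is a case of Theorem \ref{thm:upper}. For the second, let $e=2$ and let $\mathcal F$ consist of the sets $\ell\cup\ell^\perp$, where $\ell$ is a line that is not totally isotropic. Such a set contains no lines other than $\ell$ and $\ell^\perp$. Special spreads thus correspond bijectively to partitions of the points into members of $\mathcal F$. Each point lies in $D=q^2$ members.

Let $S$ be a special spread and let $\ell\notin S$ be a line that is not totally isotropic. It meets $q+1$ lines of $S$. No two of these are paired, since a line meeting both $U$ and $U^\perp$ is totally isotropic. So $\ell$ meets $q+1$ of the $(q^2+1)/2$ parts of the partition, and we may take $\delta=2/q$. By Lemma \ref{lem:entropy}, the logarithm of the number of special spreads is at most
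\[
2\ln q+q\ln^2q+q\le q\ln^2q+2q .
\]

\subsection{The construction}

Let $q$ be odd, $e$ even, $r=q^{e/2}$ and $E=\F_{r^2}$. For $x\in E$ write $\bar x=x^r$ and $\nu(x)=x\bar x\in\F_r$. Choose $\omega\in E^*$ with $\bar\omega=-\omega$. The map $(x,x')\mapsto\omega(x\bar x'-\bar xx')$ is a non-degenerate alternating $\F_r$-bilinear form on $E$. Hence
\[
b(x,x')=\operatorname{Tr}_{\F_r/\F_q}\bigl(\omega(x\bar x'-\bar xx')\bigr)
\]
is a non-degenerate alternating form over $\F_q$. On the $2e$-dimensional $\F_q$-space $E\times E$, we define $\perp$ by the form
\[
\bigl((x,y),(x',y')\bigr)\longmapsto b(x,x')+b(y,y').
\]
All symplectic polarities are projectively equivalent, so this is no restriction.

Consider the subspaces $U_0=E\times\{0\}$, $U_\infty=\{0\}\times E$ and, for $c\in E^*$,
\[
U_c=\{(x,cx):x\in E\},\qquad W_c=\{(x,c\bar x):x\in E\}.
\]
They are pairwise distinct and have dimension $e$ over $\F_q$. If $c\bar d=-1$, then $b(cx,dx')=-b(x,x')$. If $c\bar d=1$, then $b(c\bar x,d\bar x')=-b(x,x')$. Therefore
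\begin{equation}\label{eq:perp}
U_0^\perp=U_\infty,\qquad U_c^\perp=U_{-1/\bar c},\qquad W_c^\perp=W_{1/\bar c}.
\end{equation}
In particular, $U_c^\perp=U_c$ exactly when $\nu(c)=-1$, and $W_c^\perp=W_c$ exactly when $\nu(c)=1$.

Call $T\subseteq\F_r^*$ \emph{admissible} if $T^{-1}=T$, $1\in T$ and $-1\notin T$. There are $2^{(r-3)/2}$ admissible sets. For each of them put
\[
S_T=\{U_0,U_\infty\}\cup\{U_c:\nu(c)\in T\}\cup\{W_c:\nu(c)\in\F_r^*\setminus T\}.
\]

\begin{lemma}\label{lem:andre}
The sets $S_T$ are pairwise distinct special spreads.
\end{lemma}

\begin{proof}
A vector $(x,y)$ with $xy\ne0$ lies in $U_c$ only for $c=y/x$, and in $W_c$ only for $c=y/\bar x$. These two values of $c$ have the same norm, so exactly one of the two subspaces belongs to $S_T$. Thus $S_T$ is a spread, and it clearly determines $T$.

By \eqref{eq:perp}, the polarity inverts $\nu(c)$, so it preserves $S_T$. It fixes no member, because $-1\notin T$ and $1\in T$.
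\end{proof}

Each equivalence class contains at most $q^{4e^2}$ spreads, so the first lower bound follows. Since $e\le2\log_3r$ and $\ln q\le\ln r$, the two general bounds give $\ln N(e,q)=r^{1+o(1)}$.

The spread constructed in \cite{DGHS} is a regular spread with one regulus reversed. The same is true of $S_T$ for $e=2$ and $T=\F_q^*\setminus\{-1\}$.

\subsection{The lower bound for $e=2$}

Now $r=q=p^h$. The bound is at most $1$ for $q\le5$, so assume that $q\ge7$.

Let $\mathcal R$ consist of $U_0$, $U_\infty$ and all $U_c$, and let $\mathcal R'$ consist of $U_0$, $U_\infty$ and all $W_c$. Choose $c_0\in E$ with $\nu(c_0)=-1$. The maps
\[
\iota(x,y)=(y,x),\qquad \gamma(x,y)=(x,c_0\bar y)
\]
preserve the form. The map $\iota$ sends $U_c$ to $U_{1/c}$ and $W_c$ to $W_{1/\bar c}$. So it fixes $\mathcal R$, $\mathcal R'$ and every $S_T$, and interchanges $U_0$ and $U_\infty$. The map $\gamma$ sends $U_c$ to $W_{c_0\bar c}$ and $W_c$ to $U_{c_0\bar c}$. So it interchanges $\mathcal R$ and $\mathcal R'$, and takes $S_T$ to $S_{T^\circ}$, where $T^\circ=\F_q^*\setminus(-T)$. In particular $\mathcal R'$, like $\mathcal R$, is a regular spread.

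The spread $S_T$ shares $|T|(q+1)+2$ lines with $\mathcal R$ and $(q-1-|T|)(q+1)+2$ lines with $\mathcal R'$. Since $S_T\subseteq\mathcal R\cup\mathcal R'$, it shares at most $2(q+1)$ lines with any other regular spread. The number $|T|$ is odd. Call $T$ \emph{extreme} if $|T|\in\{1,q-2\}$; there are two such sets.

If $T$ is extreme, exactly one regular spread shares more than $2(q+1)$ lines with $S_T$. Otherwise exactly two do, namely $\mathcal R$ and $\mathcal R'$. So an extreme and a non-extreme set give non-equivalent spreads.

Let $T$ and $T^*$ be non-extreme, and let $g$ be an automorphism of $Sp(4,q)$ taking $S_T$ to $S_{T^*}$. Then $g$ preserves $\{\mathcal R,\mathcal R'\}$ and $\mathcal R\cap\mathcal R'=\{U_0,U_\infty\}$. After composing with $\gamma^{-1}$ and $\iota$ where necessary, and possibly replacing $T$ by $T^\circ$, we may assume that $g$ fixes $\mathcal R$, $U_0$ and $U_\infty$. By Section \ref{sec:geom}, $g$ is then induced by
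\[
(x,y)\mapsto(ux^\sigma,wy^\sigma),\qquad u,w\in E^*,\quad\sigma\in\operatorname{Aut}(E).
\]
It maps $U_c$ to $U_{wc^\sigma/u}$. The totally isotropic lines of $\mathcal R$ are those with $\nu(c)=-1$, and $g$ permutes them. So $\nu(w/u)=1$ and $T^*=T^\sigma$.

The field $\F_q$ has $h$ automorphisms, so at most $2h$ non-extreme sets give spreads in any one equivalence class. Hence
\[
N(2,q)\ge1+\frac{2^{(q-3)/2}-2}{2h}\ge\frac{2^{(q-5)/2}}h .
\]
This completes the proof of Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:many}}\label{sec:many}

Let $q$ be odd and $e$ even. Put
\[
r=q^{e/2},\qquad s=\frac{r-1}{q-1},\qquad c=\frac{(r-1)s}2,
\]
so that $n=(r+1)s=2s+2c$. We shall construct at least $(c/8)^{cn}v^{-2n-1}$ non-isomorphic graphs. Since $c/n\to1/2$ and $v\le n^3$, this proves the theorem.

Write $W=\F_q^e=F_+\oplus F_-$ with both summands of dimension $e/2$. Let $\tau$ be the linear map acting as $\pm1$ on $F_\pm$. Let $\mathcal H$ be the set of the $n$ linear hyperplanes of $W$, and let $\mathcal H_\pm$ be the set of the $s$ hyperplanes containing $F_\pm$. A hyperplane is fixed by $\tau$ exactly when it lies in $\mathcal H_+\cup\mathcal H_-$. The others form $c$ pairs $\{G_t,\tau G_t\}$, $1\le t\le c$.

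Let $L$ be the point set of a separate projective space $\PG(e-1,q)$. Let $\mathcal I$ be its set of hyperplanes, regarded as subsets of $L$; for $e=2$ these are singletons. Partition $L$ into subspaces $L_0,\dots,L_r$ of vector space dimension $e/2$. Let $\mathcal I_g$ be the set of the $s$ hyperplanes containing $L_g$. The sets $\mathcal I_g$ are disjoint, since any two of the $L_g$ span the space, and so they partition $\mathcal I$. As $r$ is odd, we can fix an involution $g\mapsto g'$ of $\{0,\dots,r\}$ without fixed points.

Call an array $H=(H_{ij})_{i,j\in\mathcal I}$ with entries in $\mathcal H$ \emph{good} if
\begin{enumerate}
\item[(G1)] $H_{ji}=\tau H_{ij}$ for all $i,j$;
\item[(G2)] every row contains each element of $\mathcal H$ once;
\item[(G3)] for $i\in\mathcal I_g$, we have $H_{ij}\in\mathcal H_-$ if $j\in\mathcal I_g$, and $H_{ij}\in\mathcal H_+$ if $j\in\mathcal I_{g'}$.
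\end{enumerate}
By (G1) and (G2), the entries in each column are distinct as well.

\begin{lemma}\label{lem:arrays}
There are at least $(c/8)^{cn}$ good arrays.
\end{lemma}

\begin{proof}
Identify each $\mathcal I_g$ with $\mathbb Z_s$. Fill every block $\mathcal I_g\times\mathcal I_g$ with the addition table of $\mathbb Z_s$, written in the symbols $\mathcal H_-$. Fill every block $\mathcal I_g\times\mathcal I_{g'}$ with the same table in the symbols $\mathcal H_+$.

The empty cells define a $2c$-regular graph on $\mathcal I$. Orient it along Euler tours, so that the adjacency matrix of the orientation has all row and column sums $c$. Write this matrix as an ordered sum $\Pi_1+\dots+\Pi_c$ of permutation matrices. Whenever $(\Pi_t)_{ij}=1$, put $H_{ij}=G_t$ and $H_{ji}=\tau G_t$. The resulting array is good, and different ordered sums give different arrays.

Choosing the permutation matrices one at a time and using the bound on permanents, we find that the number of ordered sums is at least
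\[
\prod_{t=1}^ct^n\exp(-n)\ge c^{cn}\exp(-2cn)\ge(c/8)^{cn}.\qedhere
\]
\end{proof}

Given a good array $H$, define a $(0,1)$-matrix $A_H$ on the set $(\mathcal I\times W)\cup L$, which has $v$ elements. Its entry is $1$ in exactly the following positions:
\begin{itemize}
\item at $(i,x),(j,y)$ when $x-\tau y\in H_{ij}$;
\item at $(i,x),\ell$ and at $\ell,(i,x)$ when $\ell\in i$;
\item at $\ell,\ell'$ for all $\ell,\ell'\in L$.
\end{itemize}

\begin{lemma}\label{lem:AH}
The matrix $A_H$ is of symplectic type and has a pairing.
\end{lemma}

\begin{proof}
Symmetry follows from (G1) and the equality $y-\tau x=-\tau(x-\tau y)$. The diagonal entries are $1$, because $x-\tau x\in F_-\subseteq H_{ii}$. A row indexed by $(i,x)$ has sum $n\theta+a=\kappa$, and a row indexed by $\ell$ has sum $aq^e+n=\kappa$.

We now compute the inner products of distinct rows. Put $a'=(q^{e-2}-1)/(q-1)$. The rows $(i,x)$ and $(j,y)$ both have a $1$ in column $(k,z)$ exactly when $\tau z\in(x+H_{ik})\cap(y+H_{jk})$.

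\textbf{Case 1.} Rows $(i,x)$ and $(j,y)$ with $i\ne j$. Here $H_{ik}\ne H_{jk}$, so each $k$ contributes $q^{e-2}$. The columns in $L$ contribute $a'$. The total is $nq^{e-2}+a'=\mu$.

\textbf{Case 2.} Rows $(i,x)$ and $(i,y)$ with $x\ne y$. By (G2), $x-y\in H_{ik}$ for exactly $a$ values of $k$. Each of these contributes $\theta$, and the other values contribute nothing. The columns in $L$ contribute $a$. The total is $a\theta+a=\mu$.

\textbf{Case 3.} Rows $(i,x)$ and $\ell$. Each of the $a$ hyperplanes $k$ through $\ell$ contributes $\theta$, and $L$ contributes $a$. The total is $\mu$.

\textbf{Case 4.} Rows $\ell\neq\ell'$. The total is $a'q^e+n=\mu$.

So $A_H$ is of symplectic type. As classes take
\[
X_x=\mathcal I\times\{x\}\quad(x\in W\setminus F_+),\qquad Y_g=(\mathcal I_g\times F_+)\cup L_{g'}\quad(0\le g\le r).
\]
These are $(q^e-r)+(r+1)=m$ sets of size $n$, and they partition the indices. Pair $X_x$ with $X_{\tau x}$, and $Y_g$ with $Y_{g'}$. Note that $\tau x\ne x$ for $x\notin F_+$.

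All entries between $X_x$ and $X_{\tau x}$ are $1$, since $0\in H_{ij}$. All entries between $\mathcal I_g\times F_+$ and $\mathcal I_{g'}\times F_+$ are $1$ by (G3). The remaining entries between $Y_g$ and $Y_{g'}$ are $1$ by the definitions of $\mathcal I_g$, $\mathcal I_{g'}$ and $A_H$.
\end{proof}

By Proposition \ref{prop:pair}, each good array $H$ gives a divisible design graph $\Gamma_H$ with parameters \eqref{par}. It remains to prove the following lemma.

\begin{lemma}\label{lem:iso}
For any graph $\Gamma$, at most $v^{2n+1}$ good arrays $H$ satisfy $\Gamma_H\cong\Gamma$.
\end{lemma}

\begin{proof}
Fix $x_0\in W\setminus F_+$. Each one-dimensional subspace of $W$ contains at most one vector $w$ with $x_0+w\in F_+$, as two such vectors would force $x_0\in F_+$. Since $q\ge3$, we can choose representatives $w_1,\dots,w_n$ of the one-dimensional subspaces with $x_0+w_t\notin F_+$ for all $t$. Put $Q=\{\tau x_0,x_0+w_1,\dots,x_0+w_n\}$.

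For each $H$ with $\Gamma_H\cong\Gamma$, choose an isomorphism $\Gamma_H\to\Gamma$. Record the image of every vertex of $L$, and the class of $\Gamma$ onto which $X_x$ is mapped for every $x\in Q$. There are at most $v^nm^{n+1}\le v^{2n+1}$ possible records.

Suppose that $H$ and $H^*$ have the same record. Then some isomorphism $\psi:\Gamma_H\to\Gamma_{H^*}$ fixes $L$ pointwise and fixes each $X_x$, $x\in Q$, setwise. By Proposition \ref{prop:pair}, $\psi$ carries $A_H$ to $A_{H^*}$. The entries of row $(i,x)$ in the columns $L$ determine $i$, so $\psi$ fixes each $\{i\}\times W$ setwise. Hence it fixes $(i,x)$ for all $i\in\mathcal I$ and $x\in Q$.

The entry of $A_H$ at $(i,x_0+w_t),(j,\tau x_0)$ is $1$ exactly when $w_t\in H_{ij}$, and likewise for $H^*$. So $H_{ij}$ and $H^*_{ij}$ contain the same vectors $w_t$, and $H=H^*$.
\end{proof}

Lemmas \ref{lem:arrays} and \ref{lem:iso} give the bound announced at the start of this section.\qed

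\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

The construction is an instance of \cite[Construction 4.16]{HKM}; we compute the parameters directly. Let $A-I$ be the adjacency matrix of $Sp(2e,q)$. Put $\varepsilon=\chi_{V_1}-\chi_{V_2}$, let $C$ be the diagonal matrix with diagonal $\varepsilon$, and let $K'=(J+\varepsilon\varepsilon^\top)/2$. Lemma \ref{lem:tight}, applied to the pairs $U,U^\perp$ for $U$ in the spread, gives $A\varepsilon=\eta\varepsilon$ in both cases. Thus $CAC\one=\eta\one$ and $CAC\varepsilon=\kappa\varepsilon$.

The adjacency matrix of $\Gamma(V_1,V_2)$ is $K'-CAC$. Its square is
\[
\tfrac v2K'-\eta J-\kappa\varepsilon\varepsilon^\top+\theta^2I+\mu\varepsilon\varepsilon^\top=\theta^2I+\tfrac v2K'-\eta J-\theta^2\varepsilon\varepsilon^\top,
\]
which gives the stated parameters.

We have $\lambda_1-\lambda_2=v/2-2\theta^2\ne0$, because $v\equiv1\pmod q$. So the graph determines $\{V_1,V_2\}$, and hence also $A$. The isomorphism classes of the graphs therefore correspond to the orbits of the automorphism group of $Sp(2e,q)$ on the partitions $\{V_1,V_2\}$ in question.

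One special spread gives $2^{m/2-1}$ partitions. One spread of totally isotropic subspaces gives $\frac12\binom m{m/2}$ partitions, a number between $2^{m-1}/(m+1)$ and $2^m$. In each case there is at least one spread, and by Theorem \ref{thm:upper} there are at most $\exp(\Delta)$. Each orbit has size at most $q^{4e^2}=2^{O(\Delta)}$. Both estimates follow.\qed

\section{Further discussion}\label{sec:disc}

Theorem \ref{thm:main} determines $\ln N(2,q)$ up to a factor $O(\ln^2q)$, and we have not been able to remove this factor. It enters through the value $D=q^2$ in Lemma \ref{lem:entropy}. If the lines are taken from a fixed set with a bounded number of lines through each point, the same lemma gives $\exp(O(q))$ special spreads. This leads us to ask whether the lower bound is the true order.

\begin{problem}
Is $\ln N(2,q)=O(q)$? Is it even true that $N(2,q)=2^{(1/2+o(1))q}$?
\end{problem}

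Theorem \ref{thm:non} leaves one family of parameters undecided, the smallest case being $(e,q)=(3,7)$. There $a=8$ and $m=344$. With $w=(3,1,1,-1,-1,-1,-1,-1)^\top$, the direct sum of $43$ copies of $8I-ww^\top$ is a symmetric integer matrix with odd diagonal that satisfies \eqref{eq:Z}. So the properties of $Z$ used in our proof do not exclude this case.

\begin{problem}
Is there a divisible design graph with parameters \eqref{par} for some odd $e$ and some $q\equiv7\pmod8$?
\end{problem}

\end{document}
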